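# Lasserre Hierarchy, Higher Eigenvalues, and a Square-Root Law for Densest $k$-Subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to a constant factor, the integrality gap of Densest $k$-Subgraph after nearly linearly many rounds of the Lasserre hierarchy, when $k$ is a constant fraction of the number $n$ of vertices. Let $K=n/k$. The best known polynomial time approximation ratio is $O(K/\log K)$, and this is optimal under the Small-Set Expansion Hypothesis.

We give an algorithm for arbitrary weighted graphs with ratio $O(\sqrt{K/\log K})$ and running time $\exp(O_K(n^{1-1/\log K}))$. More generally, time $\exp(O_K(n^\beta))$ suffices for ratio $O(K/(K\log K)^{\beta/2})$, and so do $O_K(n^\beta)$ rounds of the Lasserre hierarchy. We also show that the gap remains $\Omega(\sqrt{K/\log K})$ after $\Omega_K(n)$ rounds.

No assumption on the spectrum is needed. Our main tool is a decomposition that either finds a dense subgraph, or deletes few vertices so that few large eigenvalues remain.

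## 1 Introduction

Guruswami and Sinop [GS11] showed that the Lasserre hierarchy gives good approximations for quadratic integer programs with global linear constraints, provided that the underlying graph has few significant eigenvalues. Their motivation was a list of problems with large gaps between algorithms and hardness: minimum bisection, uniform sparsest cut, small-set expansion, Unique Games, and finding a dense subgraph on $k$ vertices. Recent preprints prove the Unique Games Conjecture [Ope26a] and rule out constant factor approximations for sparsest cut and bisection [Ope26b, Bon26]. It is therefore natural to ask what the hierarchy achieves on *arbitrary* graphs when polynomially many rounds are allowed.

In this work we study this question for Densest $k$-Subgraph, where the goal is to find $k$ vertices inducing the largest total edge weight. On regular graphs, this is the maximization version of small-set expansion. With $K=n/k$, a greedy algorithm has ratio $O(K)$ [FKP01]. For constant $K$, Ghoshal and Lee [GL22] obtained ratio $O(K/\log K)$, and showed that this is best possible in polynomial time under the Small-Set Expansion Hypothesis (SSEH) of [RS10].

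We show that subexponential time achieves the square root of this ratio, logarithm included. Even linearly many Lasserre rounds do no better.

**Perspective.** We do not settle the SSEH, which is the main question left open in this area. Our algorithm is useful when the best set keeps only a small fraction of its edges. It does not improve on [ABS10] when the best set keeps almost all of them. Our lower bound is for the Lasserre hierarchy, and is not an NP-hardness result.

### 1.1 Summary of results

Logarithms are to base 2, and $K\ge2$. For $\beta\in[0,1]$, let
$$\rho_\beta(K)=\frac{K}{(K\log K)^{\beta/2}}.$$
For $\beta=1-1/\log K$ we have $\rho_\beta(K)\le2\sqrt{K/\log K}$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute unless indicated by a subscript.

- **DENSEST $k$-SUBGRAPH** (Theorem 5). There is a randomized $O(\rho_\beta(K))$-approximation running in time $\exp(O(K^4k^\beta))\cdot\mathrm{poly}(n)$.
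- **LASSERRE INTEGRALITY GAP** (Theorems 7 and 9). After $K^4k^\beta+2$ rounds, the gap is $O(\rho_\beta(K))$. For every large constant $K$, the worst-case gap is $\Theta(\sqrt{K/\log K})$ at every number of rounds between $K^4n^{1-1/\log K}+2$ and $\Omega_K(n)$.
- **DENSEST $k$-SUBHYPERGRAPH** (Corollary 6). For $d$-uniform hypergraphs and constant $K$, subexponential time gives ratio $O_d(K^{d-3/2}/\sqrt{\log K})$. The polynomial time threshold under the SSEH is $\Theta_d(K^{d-1}/\log K)$ [GL22].

**Remark 1** (Size of reductions). Fix $0<\varepsilon<1/2$ and a sufficiently large constant $K$. Suppose a reduction maps 3SAT formulas of size $N$ to graphs on $N^c$ vertices and proves hardness within $K^{1-\varepsilon}$. Theorem 5 with $\beta=2\varepsilon$ shows that $c\ge1/(2\varepsilon)$, unless the randomized Exponential Time Hypothesis fails. □

### 1.2 Our Techniques

Scale the weights so that the algorithm's goal is to find $k$ vertices inducing weight $\Omega(k)$. If the greedy algorithm fails, then all but $k$ vertices have degree at most $K$. We repeatedly remove small sets that help towards the goal. If we collect enough of them, we combine them into a solution. Otherwise we show that the remaining graph has few eigenvalues much larger than $\sqrt{K/\log K}$, and the methods for graphs with few large eigenvalues apply.

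The main issue is which sets to remove. Removing only dense sets gives the eigenvalue threshold $\sqrt K$, as the $K$-regular tree shows. So we also remove sets whose neighborhood weights have a large *truncated fourth moment*. Such a set need not be dense. However, a sparse random union of these sets sends weight to each vertex in a Poisson-like manner. The vertices in the upper tail then complete it to a dense subgraph.

After the removal, small sets satisfy an $\ell_1$ bound coming from the degrees and an $\ell_4$ bound coming from the moments. Interpolating between the two gives an $\ell_2$ bound of order $\sqrt{K/\log K}$. This avoids the logarithmic loss in the general passage from discrepancy to eigenvalues [BL06].

### 1.3 Related work

Arora, Barak and Steurer [ABS10] proved by a trace argument that many eigenvalues near 1 yield a small non-expanding set. The closest earlier work is Steurer's extension of this argument to sets that keep a small fraction of their edges [Ste10]. For regular graphs, his approach leads to a ratio of the form $K^{1-\Omega(\beta)}$ in time roughly $\exp(n^\beta)$. We use the same trace argument. What is new is the sharp ratio, on all weighted graphs, and the moment test and sampling step that produce it.

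For graphs with few large eigenvalues we use subspace enumeration [Kol10, ABS10] and the propagation rounding of [GS11, BRS11]. The seeds are chosen by the column sampling of [FKV04]. Our gap instances use the reduction of Bhaskara et al. [BCGVZ12], with a code chosen so that the logarithmic factor matches.

When $K$ is a large power of $n$ the picture is different; see the $n^{1/4+\varepsilon}$-approximation of [BCCFV10]. Our results are of interest when $K$ is constant or grows slowly.

### 1.4 Organization

Section 2 defines the hierarchy and a basic rounding step. Section 3 states the decomposition theorem and derives the algorithms. Section 4 determines the integrality gap. The decomposition theorem is proved in Section 5.

## 2 Lasserre hierarchy and best responses

A weighted graph on $V$ is a symmetric nonnegative matrix $A$ with zero diagonal. The degree of a vertex is its row sum. We assume $2\le k\le n/2$, and use the following notation.

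| Symbol | Stands for |
|---|---|
| $e(S,T)$ | $\mathbf 1_S^TA\mathbf 1_T$ |
| $w(U)$ | the induced weight $e(U,U)/2$ |
| OPT | the maximum of $w(U)$ over sets of size $k$ |
| $\mathrm{Top}(y)$ | a set of $k$ coordinates on which $y\in\mathbb R^V$ is largest |
| $\mathrm{top}(y)$ | the sum of $y$ over $\mathrm{Top}(y)$ |

**Definition 1** (Lasserre solution). An $R$-round solution is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $2R$ in $(x_u)_{u\in V}$, modulo $x_u^2=x_u$, such that:

1. $\tilde{\mathbb E}[1]=1$.
2. $\tilde{\mathbb E}[p^2]\ge0$ whenever $\deg p\le R$.
3. $\tilde{\mathbb E}[(\sum_ux_u-k)p]=0$ whenever $\deg p<2R$.

Its value is $\frac12\tilde{\mathbb E}[x^TAx]$.

**Lemma 2** (Best response). *Let $c\ge1$. Given $x\in[0,1]^V$ with $\|x\|_1\le ck$, one can find in polynomial time a set $U$ of size $k$ with $w(U)\ge\mathrm{top}(Ax)/(12c)$.*

*Proof.* Let $T=\mathrm{Top}(Ax)$ and $S=\mathrm{Top}(A\mathbf 1_T)$. The vector $x/c$ lies in $[0,1]^V$ and has sum at most $k$. Hence
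$$2w(S\cup T)\ge e(S,T)\ge (x/c)^TA\mathbf 1_T=\mathrm{top}(Ax)/c.$$
Delete vertices of minimum induced degree from $S\cup T$ until $k$ remain. A deletion from a set of size $s$ keeps at least a fraction $(s-2)/s$ of the weight. In total we keep at least a fraction $\frac{k(k-1)}{2k(2k-1)}\ge\frac16$. □

**Definition 3** (Witness). A set $U$ is a *witness* if $\mathrm{top}(A\mathbf 1_U)\ge\max\{k,|U|/40\}$.

By Lemma 2 with $c=\max\{1,|U|/k\}$, a witness yields $k$ vertices inducing weight at least $k/480$.

**Remark 2** (Small $K$). Let $P_0$ be the $k$ vertices of largest degree, and let $W$ be the sum of their degrees. Both OPT and the value of any solution with $R\ge2$ are at most $W/2$, because $\tilde{\mathbb E}[x_ux_v]\le\tilde{\mathbb E}[x_u]\le1$. On the other hand, $\mathrm{top}(A\mathbf 1_{P_0})\ge W/K$. So Lemma 2 gives ratio and gap at most $6K$. In our upper bounds we may therefore assume $K\ge K_0$ for a large absolute constant $K_0$. □

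## 3 Algorithms for Densest $k$-Subgraph

For $K\ge K_0$ and $\beta\in[0,1]$, put
$$\ell=\Big\lfloor\frac{\log K}{8}\Big\rfloor,\qquad \sigma=600\sqrt{K/\ell},\qquad \rho=K^{1-\beta}\sigma^\beta .$$
Then $1\le\sigma\le K/2$, and $\sigma\le\rho=O(\rho_\beta(K))$. We defer the proof of the following theorem to Section 5.

**Theorem 4** (Main technical theorem). *Let $K\ge K_0$. A randomized polynomial time algorithm outputs, with probability at least $1-2^{-n}$, either a witness or a set $P\subseteq V$ with the following properties. Here $A'$ is $A$ with the rows and columns in $P$ set to zero.*

1. *$\mathrm{top}(A\mathbf 1_P)\le\sigma k$.*
2. *Every row sum of $A'$ is at most $K$. In particular $\|A'\|\le K$.*
3. *At most $K^3k^\beta$ eigenvalues of $A'$ have absolute value at least $\rho$.*

**Theorem 5** (Densest $k$-Subgraph). *For every $\beta\in[0,1]$, there is a randomized algorithm running in time $\exp(O(K^4k^\beta))\cdot\mathrm{poly}(n)$ that with high probability finds $k$ vertices inducing weight $\Omega(\mathrm{OPT}/\rho_\beta(K))$.*

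*Proof.* OPT lies between the largest edge weight and $k^2$ times that weight. By trying $O(\log k)$ scalings of $A$ and keeping the best output, we may assume
$$6\rho k\le\mathrm{OPT}\le12\rho k.$$
Apply Theorem 4. A witness yields weight $k/480\ge\mathrm{OPT}/(5760\rho)$, so suppose we obtain $P$. Let $z$ be the indicator vector of an optimal set. By property 1,
$$z^TA'z\ \ge\ z^TAz-2z^TA\mathbf 1_P\ \ge\ 2\,\mathrm{OPT}-2\rho k .$$

Let $Q$ be the projection onto the eigenvectors counted in property 3, and let $r$ be its rank. Enumerate a $(\sqrt k/K)$-net of the ball of radius $\sqrt k$ in the range of $Q$. It has $K^{O(r)}$ points. For each point $y$, let $T=\mathrm{Top}(A'y)$ and apply Lemma 2 to $\mathbf 1_T$.

For the net point $y$ closest to $Qz$,
$$\|A'(z-y)\|\le\|A'(I-Q)z\|+K\|Qz-y\|\le2\rho\sqrt k .$$
Using this twice, together with the choice of $T$, we get
$$\mathrm{top}(A\mathbf 1_T)\ \ge\ \mathbf 1_T^TA'z\ \ge\ \mathbf 1_T^TA'y-2\rho k\ \ge\ z^TA'y-2\rho k\ \ge\ z^TA'z-4\rho k\ \ge\ \mathrm{OPT}.$$
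So in this case the output has weight at least $\mathrm{OPT}/12$. □

**Corollary 6** (Densest $k$-Subhypergraph). *For weighted $d$-uniform hypergraphs with fixed $d$ and $k\ge2d$, there is an algorithm with the same running time whose expected value is within a factor $O_d(K^{d-2}\rho_\beta(K))$ of the optimum.*

*Proof.* For $u\ne v$, let $A_{uv}$ be the total weight of the hyperedges containing both. The optimum for $A$ is at least that of the hypergraph. Let $U$ be the output of Theorem 5 on $A$. The hyperedges with at least two vertices in $U$ have total weight at least $w(U)/\binom d2$.

Take $\lfloor k/2\rfloor$ random vertices of $U$ and, independently, $\lceil k/2\rceil$ random vertices of $V$. Pad their union to size $k$. Each of these hyperedges lies in the result with probability $\Omega_d(K^{2-d})$. □

## 4 The Integrality Gap of the Lasserre Hierarchy

### 4.1 Upper bound

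**Theorem 7.** *If $R\ge K^4k^\beta+2$, every $R$-round solution has value $O(\rho_\beta(K))\cdot\mathrm{OPT}$.*

*Proof.* We may assume $A\ne0$. Scale so that $\mathrm{OPT}=k/500$. Then there is no witness, so Theorem 4 provides $P$ and $A'$. Define $Q$ and $r$ as above. The numbers $\tilde{\mathbb E}[x_u]$ lie in $[0,1]$ and sum to $k$, and $0\le\tilde{\mathbb E}[x_ux_v]\le\tilde{\mathbb E}[x_u]$. Hence
$$\tilde{\mathbb E}[x^TAx]\le2\,\mathrm{top}(A\mathbf 1_P)+\tilde{\mathbb E}[x^TA'x].\tag{1}$$

View polynomials of degree at most $R$ as vectors with inner product $\tilde{\mathbb E}[pp']$, identifying those at distance zero. Let $X$ be the matrix whose column $X_u$ is the vector $x_u$, so that $\|X\|_F^2=k$. For a seed set $S$ with $|S|<R$, let $\Pi_S$ be the projection onto the polynomials in $(x_u)_{u\in S}$, and let $\Pi_S^\perp=I-\Pi_S$.

The indicators $I_f$ of the assignments $f\in\{0,1\}^S$ are orthogonal and span the range of $\Pi_S$. Put $p_f=\tilde{\mathbb E}[I_f]$, and for $p_f>0$ put $\mu_f(u)=\tilde{\mathbb E}[I_fx_u]/p_f$. The $p_f$ form a probability distribution, each $\mu_f$ lies in $[0,1]^V$ and has sum $k$, and
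$$X^T\Pi_SX=\sum_fp_f\,\mu_f\mu_f^T.$$
By Lemma 2, $\mu_f^TA'\mu_f\le\mathrm{top}(A\mu_f)\le12\,\mathrm{OPT}$. Since $A'\preceq\rho I+KQ$, we obtain
$$\tilde{\mathbb E}[x^TA'x]=\mathrm{Tr}(X^TXA')\le12\,\mathrm{OPT}+\rho k+K\|\Pi_S^\perp XQ\|_F^2.\tag{2}$$

It remains to choose $S$. Draw $u$ with probability $\pi_u=\|X_u\|^2/k$, and let $Z=X_uQ_{u,\cdot}/\pi_u$. Then $\mathbb EZ=XQ$ and $\mathbb E\|Z\|_F^2\le k\sum_uQ_{uu}=kr$. Let $S$ consist of $s=\lceil K^4k^\beta\rceil\ge Kr$ independent draws, and let $\bar Z$ be the average of the corresponding matrices. As $\Pi_S^\perp\bar Z=0$,
$$\mathbb E\|\Pi_S^\perp XQ\|_F^2\le\mathbb E\|XQ-\bar Z\|_F^2\le kr/s\le k/K .$$
Fix an $S$ meeting this bound. By (1) and (2),
$$\tilde{\mathbb E}[x^TAx]\le2\sigma k+12\,\mathrm{OPT}+\rho k+k=O(\rho)\cdot\mathrm{OPT}.\qquad\square$$

### 4.2 Lower bound

Let $\Sigma$ be a finite abelian group. Call $\mathcal C\subseteq\Sigma^\Delta$ *pairwise independent* if any two coordinates of a uniform element of $\mathcal C$ are uniform on $\Sigma^2$.

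A *random instance* has variables $z_1,\dots,z_N\in\Sigma$ and $DN$ independent constraints. Constraint $j$ picks a uniform tuple of distinct indices $i(j,p)$ and independent uniform shifts $s(j,p)\in\Sigma$, for $p\in[\Delta]$. It requires that $(z_{i(j,p)}-s(j,p))_p\in\mathcal C$. We use the following known result.

**Theorem 8** ([KMOW17]; see [Cha16] for subgroups). *Fix $\Sigma$, $\Delta\ge3$, $D$ and a pairwise independent $\mathcal C$. There is $\varepsilon>0$ such that for large $N$, with probability at least $0.9$, a random instance has a sum-of-squares pseudo-expectation of degree $\varepsilon N$ on the indicators $[z_i=a]$ that satisfies every constraint as a polynomial identity.*

**Theorem 9.** *For every sufficiently large integer $K$ there are $\varepsilon_K>0$ and arbitrarily large unweighted graphs with $n=Kk$ on which $\varepsilon_Kn$ rounds have integrality gap $\Omega(\sqrt{K/\log K})$.*

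*Proof.* **The code.** For $h\ge2$, let $L=2^h$ and $\Sigma=\mathbb F_2^h$. Let $\Delta$ be the power of two in $[hL,2hL)$, and let $\pi:\mathbb F_\Delta\to\Sigma$ be a surjective $\mathbb F_2$-linear map. Put
$$\mathcal C=\{(\pi(\alpha p)+\gamma)_{p\in\mathbb F_\Delta}\ :\ \alpha\in\mathbb F_\Delta,\ \gamma\in\Sigma\}.$$
For $p\ne p'$, the difference $\pi(\alpha(p-p'))$ is uniform and independent of $\gamma$. So $\mathcal C$ is pairwise independent. Its size is $q=\Delta L\le2^{3h}$. Choose the largest $h$ with $q+L\le2K$. Then $L=\Theta(\sqrt{K/\log K})$.

**The graph.** Take a random instance with $D=L(q\Delta)^2$. The left vertices are the pairs $(j,c)\in[DN]\times\mathcal C$. The right vertices are the triples $(i,a,t)\in[N]\times\Sigma\times[D]$. Join $(j,c)$ to $(i(j,p),\,c_p+s(j,p),\,t)$ for all $p$ and $t$. Set $k=2DN$, and add isolated vertices until $n=Kk$.

**The Lasserre value.** Take the pseudo-expectation of Theorem 8. Substitute $0$ for the added vertices, and
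$$x_{(i,a,t)}=[z_i=a],\qquad x_{(j,c)}=\prod_p\,[z_{i(j,p)}=c_p+s(j,p)].$$
The identities $\sum_ax_{(i,a,t)}=1$ and $\sum_cx_{(j,c)}=1$ give $\sum_ux_u=k$. Degrees grow by a factor of at most $\Delta$, so this is a solution with $\Omega_K(n)$ rounds. On each edge, the product of the two variables equals the left one. Every left vertex has degree $\Delta D$, so the value is $\Delta D^2N\ge hLD^2N$.

**The optimum.** It suffices to bound $e(S,T)$ for sets $S$ and $T$ of at most $k$ left and right vertices, respectively. The $D$ vertices $(i,a,\cdot)$ have the same neighbors. So we may assume that $T=Y\times[D]$, where $Y\subseteq[N]\times\Sigma$ has size $2N$.

Fix $Y$. Let $Z_{j,c}$ be the number of $p$ with $(i(j,p),c_p+s(j,p))\in Y$, and let $W_j=\sum_c(Z_{j,c}-9h)_+$. For every $S$,
$$e(S,T)=D\sum_{(j,c)\in S}Z_{j,c}\le D\Big(9hk+\sum_jW_j\Big).$$

Let $y_i$ be the fraction of $a\in\Sigma$ with $(i,a)\in Y$. The $y_i$ average to $2/L$. Averaging over the shifts and then using Maclaurin's inequality,
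$$\mathbb E\,2^{Z_{j,c}}=\mathbb E\prod_p(1+y_{i(j,p)})\le(1+2/L)^\Delta\le e^{4h}\le2^{6h}.$$
Since $t_+\le2^t$ for all real $t$, we get $\mathbb EW_j\le q\,2^{6h-9h}\le1$.

The $W_j$ are independent and lie in $[0,q\Delta]$. By Hoeffding's inequality, $\sum_jW_j>2DN$ has probability at most $\exp(-2DN/(q\Delta)^2)=e^{-2LN}$. There are at most $2^{LN}$ choices of $Y$. So with probability $1-o(1)$,
$$\mathrm{OPT}\le D(18hDN+2DN)\le20hD^2N.$$
The gap is therefore at least $L/20$. □

**Remark 3.** An assignment satisfying half of the constraints gives $k$ vertices inducing at least $hLD^2N/2$ edges. So any algorithm with ratio below $L/40$ would certify, for most random instances with linearly many constraints, that no such assignment exists. No subexponential algorithm for this task is known. □

## 5 The Main Decomposition and Its Analysis

In this section we prove Theorem 4. Let $P_0$ be the $k$ vertices of largest degree. If $P_0$ is a witness, we output it.

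Otherwise every vertex outside $P_0$ has degree at most $K$. Indeed, if one had larger degree, the entries of $A\mathbf 1_{P_0}$ would sum to more than $Kk=n$, and so $\mathrm{top}(A\mathbf 1_{P_0})\ge k$. If $k<\ell$, then $n\le K^3$ and $P=P_0$ has all three properties. So assume $k\ge\ell$.

Let $m$ be the largest power of two that is at most $k/\ell$, and put
$$M=\ell^4,\qquad\nu=2^{11}\ell,\qquad b=(2^{13}K/\ell^3)^{1/4}.$$
Taking $K_0$ large ensures $\ell\ge4$, $b\ge1$, $M+3\le\sigma$ and $2^{40\ell}\ge K^2$.

**Definition 10** (Dense, spiky and light sets). For $S\subseteq V$, let
$$\mathrm{ex}(S)=\sum_v\big((A\mathbf 1_S)_v-1\big)_+,\qquad \mathrm{mom}(S)=\sum_v\min\{1,(A\mathbf 1_S)_v\}^4 .$$
A nonempty set $S$ is *dense* if $\mathrm{ex}(S)\ge|S|$, and *spiky* if $\mathrm{mom}(S)\ge b^4|S|$. It is *light* if it is neither.

Given $P$ and a nonnegative vector $f$ supported on $V\setminus P$, order $V\setminus P$ by decreasing value of $f$, breaking ties in a fixed way. The *sweep sets* of $f$ are the prefixes of sizes $1,2,4,\dots,m$. Let $\tau$ be the least integer with $(K/\sigma)^{2\tau}\ge m$. Note that $0\le\tau\le\log n$.

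---

**Algorithm 1** Finding a witness or the set $P$.

1. Let $P\leftarrow P_0$, and let $\mathcal D$ and $\mathcal S$ be empty families.
2. For each $v\notin P$ and $0\le t\le\tau$, compute the sweep sets of $(A')^t\mathbf 1_{\{v\}}$, where $A'$ is defined by the current $P$.
3. If all of them are light, stop. Output $P$ as a witness if it is one, and as the set of Theorem 4 otherwise.
4. Pick a sweep set $S$ that is not light. Add it to $\mathcal D$ if it is dense, and to $\mathcal S$ otherwise. Let $P\leftarrow P\cup S$.
5. If the sets in $\mathcal D$ cover at least $k$ vertices, output their union. If the sets in $\mathcal S$ cover at least $Mk$ vertices, find a witness by repeating the sampling of Lemma 13. Otherwise go to Step 2.

---

The removed sets are disjoint and avoid $P_0$. Whenever Step 2 is reached, $|P|\le(M+2)k$. In particular $|V\setminus P|\ge m$, so the sweep sets exist.

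### 5.1 Combining the removed sets

**Observation 11.** *The function $\mathrm{ex}$ is superadditive on disjoint sets. If $\mathrm{ex}(U)\ge k$ and $|U|\le40k$, then $U$ is a witness.*

*Proof.* The first claim follows from $(y+y'-1)_+\ge(y-1)_++(y'-1)_+$ for $y,y'\ge0$. For the second, if at least $k$ entries of $A\mathbf 1_U$ exceed 1, then $\mathrm{top}(A\mathbf 1_U)\ge k$. Otherwise all such entries are among the $k$ largest, and $\mathrm{top}(A\mathbf 1_U)\ge\mathrm{ex}(U)\ge k$. □

Thus the union of $\mathcal D$ in Step 5, which has between $k$ and $2k$ vertices, is a witness. For spiky sets we need a lower bound on an upper tail.

**Lemma 12.** *Let $y_i\in[0,1]$ satisfy $\sum_iy_i^4\ge\nu$, and let $\xi_i$ be independent Bernoulli variables with mean $1/M$. Then $\Pr[\sum_i\xi_iy_i\ge2]\ge K^{-1/2}$.*

*Proof.* For each power of two $t$ with $4\le t\le\ell$, let class $t$ consist of the entries in $(2/t,4/t]$. The remaining entries are at most $4/\ell$; call them small.

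Suppose first that the small entries contribute at least $\nu/2$ to $\sum_iy_i^4$. Their part of $\sum_i\xi_iy_i$ then has mean
$$\mu\ge\frac1M\cdot\frac\nu2\cdot\Big(\frac\ell4\Big)^3=16,$$
and variance at most $\mu$. By Chebyshev's inequality, it is at least 2 with probability at least $1/2$.

Otherwise the classes contribute at least $\nu/2$. The values of $t$ sum to at most $2\ell$, so some class $t$ contributes at least $\nu t/(4\ell)=2^9t$. This class has at least $2^9t(t/4)^4\ge t^5$ entries. Choose $t$ disjoint groups of $t^4$ entries from it. Each group contains a sampled entry with probability
$$1-(1-1/M)^{t^4}\ge\tfrac12(t/\ell)^4.$$
If every group does, the sum exceeds 2. Since $(t/\ell)^t\ge e^{-\ell/e}$, this has probability at least
$$2^{-\ell}e^{-4\ell/e}\ge2^{-4\ell}\ge K^{-1/2}.\qquad\square$$

**Lemma 13.** *Let $S_1,S_2,\dots$ be disjoint spiky subsets of $V\setminus P_0$, each of size at most $m$, with total size in $[Mk,(M+1)k]$. Include each one in $U$ independently with probability $1/M$. Then $U$ is a witness with probability at least $K^{-2}$.*

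*Proof.* Let $\xi_i$ indicate that $S_i$ is included. Put $y_{iv}=\min\{1,(A\mathbf 1_{S_i})_v\}$ and $\nu_v=\sum_iy_{iv}^4$. Since the sets are spiky,
$$\sum_v\nu_v\ge b^4Mk=4\nu n .$$
For each $v$, greedily form $g_v=\lfloor\nu_v/(2\nu)\rfloor$ disjoint groups of indices, such that the sum of $y_{iv}^4$ over each group lies in $[\nu,2\nu]$. Then $\sum_vg_v\ge2n-n=n$.

Call a group successful if the sum of $\xi_iy_{iv}$ over it is at least 2. The quantity $((A\mathbf 1_U)_v-1)_+$ is at least the number of successful groups of $v$. By Lemma 12,
$$\mathbb E[\mathrm{ex}(U)]\ge n/\sqrt K=k\sqrt K\ge3k .$$

Next, $\ell|U|/k$ is a sum of independent $[0,1]$-valued variables and has mean at most $2\ell$. The Chernoff bound gives $\Pr[|U|>40k]\le2^{-40\ell}\le K^{-2}$. By the degree bound, we always have $\mathrm{ex}(U)\le K|U|\le K^2k$.

Let $\theta$ be the probability that both $\mathrm{ex}(U)\ge k$ and $|U|\le40k$. The outcomes with $\mathrm{ex}(U)<k$ contribute at most $k$ to $\mathbb E[\mathrm{ex}(U)]$, and so do those with $|U|>40k$. Hence $3k\le2k+\theta K^2k$, so $\theta\ge K^{-2}$. Observation 11 completes the proof. □

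### 5.2 From light sets to eigenvalues

From now on, $P$ and $A'$ are as they stand when Algorithm 1 stops in Step 3.

**Lemma 14.** *Let $f$ and $g$ be nonnegative vectors supported on $V\setminus P$, all of whose sweep sets are light. Then*
$$g^TA'f\le\sigma\|f\|\,\|g\|+\frac Km\|f\|_1\|g\|_1 .$$

*Proof.* We use the argument behind the Marcinkiewicz interpolation theorem. For a light set $S\subseteq V\setminus P$ and any $T$, the degree bound and Hölder's inequality give
$$e(S,T)\le K|S|,\qquad e(S,T)\le\mathrm{ex}(S)+\mathrm{mom}(S)^{1/4}|T|^{3/4}\le|S|+b|S|^{1/4}|T|^{3/4}.\tag{3}$$

For $i\ge0$, let $S_i$ be the prefix of size $\min\{2^i,|V\setminus P|\}$ in the order of $f$, and let $S_{-1}=\emptyset$. Let $f^{(i)}$ be the restriction of $f$ to $S_i\setminus S_{i-1}$, and put $\alpha_i=2^{i/2}\|f^{(i)}\|_\infty$. Then $\alpha_0^2+\alpha_1^2\le3\|f^{(0)}\|^2$, and $\alpha_i^2\le4\|f^{(i-1)}\|^2$ for $i\ge2$. Hence
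$$\sum_i\alpha_i^2\le4\|f\|^2 .$$
Define $T_j$, $g^{(j)}$ and $\alpha'_j$ from $g$ in the same way.

Consider a pair $(i,j)$ with $\min\{2^i,2^j\}\le m$. Of the sets $S_i$ and $T_j$, the one with the smaller index is light. Applying (3) to it, and using $b\ge1$, we get
$$(g^{(j)})^TA'f^{(i)}\le\alpha_i\alpha_j'\,\gamma_{|i-j|},\qquad\text{where }\gamma_d=\min\{K2^{-d/2},\ 2b\,2^{d/4}\}.$$
The two expressions in the minimum cross at the value $\gamma^*=K^{1/3}(2b)^{2/3}=2^{17/6}\sqrt{K/\ell}$. Summing a geometric series on each side of the crossing,
$$\sum_{d\ge0}\gamma_d\le\gamma^*\Big(\frac1{1-2^{-1/4}}+\frac1{1-2^{-1/2}}\Big)\le10\gamma^*.$$
Apply Cauchy–Schwarz for each fixed value of $i-j$. All these pairs together contribute at most
$$20\gamma^*\cdot2\|f\|\cdot2\|g\|\le\sigma\|f\|\,\|g\|.$$

The remaining pairs contribute $\hat g^TA'\hat f$, where $\hat f$ and $\hat g$ are $f$ and $g$ with their $m$ largest entries removed. This is at most $\|\hat g\|_\infty\|A'\hat f\|_1\le(\|g\|_1/m)\cdot K\|f\|_1$. □

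**Lemma 15.** *At most $K^3k^\beta$ eigenvalues of $A'$ have absolute value at least $\rho$.*

*Proof.* Fix $v\notin P$ and let $f_t=(A')^t\mathbf 1_{\{v\}}$. Then $\|f_t\|_1\le K^t$. For $t<\tau$, Lemma 14 applies to $f_t$ and $f_{t+1}$, and gives
$$\|f_{t+1}\|^2=f_{t+1}^TA'f_t\le\sigma\|f_t\|\,\|f_{t+1}\|+K^{2t+2}/m .$$
Therefore $\|f_{t+1}\|\le\sigma\|f_t\|+K^{t+1}/\sqrt m$. As $\sigma\le K/2$, induction yields $\|f_t\|\le\sigma^t+2K^t/\sqrt m$. By the choice of $\tau$, we get $\|f_\tau\|\le3K^\tau/\sqrt m$.

Let $r$ be the number of eigenvalues in question. The sum of $\|f_\tau\|^2$ over all $v\notin P$ is the trace of $(A')^{2\tau}$ on $\mathbb R^{V\setminus P}$. So $r\rho^{2\tau}\le9nK^{2\tau}/m$.

We have $K/\rho=(K/\sigma)^\beta$ and $n/m\le2K\ell$. By minimality of $\tau$, we also have $(K/\sigma)^{2\tau}\le(K/\sigma)^2m$. Hence
$$r\le18K\ell\,(K/\sigma)^2m^\beta\le K^2\ell^2k^\beta\le K^3k^\beta.\qquad\square$$

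*Proof of Theorem 4.* Algorithm 1 has at most $n$ iterations, each taking polynomial time.

Suppose it stops in Step 5. The union of $\mathcal D$ is a witness by Observation 11. For $\mathcal S$, Lemma 13 shows that $nK^2$ independent samples contain a witness with probability at least $1-2^{-n}$, and each sample can be checked directly.

Suppose it stops in Step 3 and $P$ is not a witness. Then $\mathrm{top}(A\mathbf 1_P)\le(M+2)k\le\sigma k$, which is property 1. Property 2 holds because $P\supseteq P_0$. Property 3 is Lemma 15. □
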